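# Quantum control at the light-cone velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Implicit quantum control designs pulses for long spin chains by propagating invariants instead of state vectors. Its solutions for the driven Ising chain are numerical, reach 50 spins, and carry no guarantee on their duration. This paper constructs exact solutions for any number $n$ of spins, with a constant coupling $g$ and fields no stronger than $2g$. Every reachable state of definite parity with Schmidt rank at most $2^r$ is prepared in time $n/(4g)+O(n^{1/3}r^{2/3}/g)$. An analogous bound with leading term $n/(2g)$ holds for propagators. For the GHZ state, a matching lower bound for fields of any strength shows that the minimal time is $n/(4g)+\Theta(n^{1/3}/g)$. The leading term is $2\pi$ times shorter than the durations reported for implicit control, and $\pi/2$ times shorter than that of the sequential circuit. The construction rests on compactly supported invariants that travel along the chain arbitrarily close to the light-cone velocity.

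## I. Introduction

The time needed to entangle a large register limits what can be done with it before it decoheres. For targets with long-range correlations, locality forces this time to grow with the size of the register [1]. General locality bounds do not say how closely actual pulses can approach them, and numerical optimization can explore this only in systems that can be simulated.

Orozco-Ruiz, Le and Mintert [2] enlarged the accessible system sizes by optimizing the dynamics of invariants, i.e. solutions of $\partial_t\mathcal I=-i[H,\mathcal I]$. Their central example is the chain

$$H(t)=g\sum_{j=1}^{n-1}X_jX_{j+1}+\sum_{j=1}^nf_j(t)Z_j+w_1(t)X_1+w_n(t)X_n ,\tag{1}$$

initialized in the ground state of $\sum_jZ_j$. Their targets are the ground states of

$$H_G=-\sum_{j=1}^{n-1}X_jX_{j+1}-\Pi,\qquad H_C=\sum_{j=1}^nX_{j-1}Z_jX_{j+1},\qquad H_D=H_C+\sum_{j=1}^{n-1}X_jX_{j+1},$$

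and the propagators $U_\alpha=\exp(-i\pi H_\alpha/8)$. Here $\Pi=\prod_jZ_j$ is the parity and $X_0=X_{n+1}=1$. They obtained approximate solutions for $n\le50$ with amplitudes up to $2g$. Later work added robustness and a readout step that maps $\Pi$ to $Z_1$ [3], and treated more general chains with tensor networks [4]. In all these works the durations are determined empirically.

The goal of this paper is to determine the minimal durations and to attain them. The table compares the results with earlier protocols, in units of $1/g$.

| Task | Earlier durations | Minimal duration, proved here |
|---|---|---|
| GHZ state (ground state of $H_G$) | $\pi n/2$ [2,3]; $\pi n/4$ [4]; $\pi n/8$ (circuit) | $n/4+\Theta(n^{1/3})$ |
| Ground state of $H_D$ | $\pi n$ [2] | $n/4\pm O(n^{1/3}\log^{4/3}n)$ |
| Cluster state (ground state of $H_C$) | $\pi n/2$ [2,3] | $O(1)$ |
| Propagator $U_G$ | $2\pi n$ [2] | $n/2\pm O(n^{1/3})$ |
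| Readout $\Pi\to Z_1$ | $\pi n$ [3]; $0.63\,n$ [5] | $n/2+\Theta(n^{1/3})$ |

The circuit entry refers to $n/2$ layers of CNOT gates spreading from the centre, with instantaneous single-spin pulses. The pulses of Refs. [3,4] also provide robustness, which is not addressed here. The entry for $H_D$ holds at any infidelity $n^{-\alpha}$ with fixed $\alpha\ge3$. All other protocols of this paper are exact.

Two ideas are involved. The first is an exact travelling invariant that carries correlations at almost the maximal speed. It scrambles the spins that it passes. The second is a schedule that undoes this scrambling while the invariant travels on, so that the repair costs no time to leading order.

## II. Implicit control with travelling invariants

Time is measured in units of $1/(2g)$ except where $g$ is displayed. Pulses are called *admissible* if $w_1=w_n=g$ and $|f_j(t)|\le2g$. All protocols below use admissible pulses. All lower bounds allow arbitrary integrable $f_j,w_1,w_n$. Implied constants are independent of $n$, $r$ and the target.

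### A. Operator expansion

The following fermionic description is standard [6,7]. Add an auxiliary spin $0$ and define the anticommuting operators

$$\gamma_{2j-1}=Z_0\cdots Z_{j-1}X_j,\qquad\gamma_{2j}=Z_0\cdots Z_{j-1}Y_j,\qquad\gamma_{2n+1}=Z_0\cdots Z_n ,$$

with mode indices running from $0$ to $2n+1$. Their bilinears commute with $X_0$, and in the sector $X_0=1$

$$Z_j=-i\gamma_{2j-1}\gamma_{2j},\qquad X_jX_{j+1}=-i\gamma_{2j}\gamma_{2j+1}\ \ (0\le j\le n),\qquad\Pi=-i\gamma_0\gamma_{2n+1}.$$

The bilinears are the $2n^2+3n+1$ Pauli strings that span the Lie algebra of Ref. [2]. Equation (1) becomes $H=-\frac i2\sum_k\kappa_k\gamma_k\gamma_{k+1}$, where $\kappa_{2j-1}=f_j/g$, $\kappa_0=w_1/g$, $\kappa_{2n}=w_n/g$, and all other $\kappa_{2j}$ equal $1$.

### B. Equations of motion

The operator $\sum_ku_k(t)\gamma_k$ is an invariant if

$$\dot u_k=\kappa_{k-1}u_{k-1}-\kappa_ku_{k+1}.\tag{2}$$

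Thus $u(t)=R(t)u(0)$ with $R(t)\in SO(2n+2)$. The rotation $R$ determines the propagator up to a phase. The propagator determines the action of $R$ on bilinears, and hence $R$ up to a sign. Basis vectors are denoted by $e_k$.

A state is described by its antisymmetric covariance matrix, $\Gamma_{kl}=\langle-i\gamma_k\gamma_l\rangle$ for $k\ne l$, which evolves as $\Gamma(t)=R\,\Gamma(0)R^T$. The initial matrix is orthogonal. It pairs the modes $(2j-1,2j)$ of each spin, and the two modes $(0,2n+1)$. A reachable state is determined by $\Gamma$, because it is the non-degenerate ground state of the bilinear invariant that starts as $\sum_jZ_j$.

With $D=\mathrm{diag}((-1)^k)$, conjugation by $D$ reverses the sign of Eq. (2). If a pulse realizes $R$, the same pulse played backwards therefore realizes

$$\tilde R=DR^{-1}D.\tag{3}$$

Likewise, the reflection $k\to2n+1-k$ combined with $D$ maps solutions to solutions, so every construction has a mirror image.

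### C. Rotations of a segment

Call the modes $(2j,2j+1)$ *cell* $j$, for $0\le j\le n$. Under admissible pulses each cell rotates at unit rate, and $f_j$ couples cell $j-1$ to cell $j$. An undriven spin thus cuts Eq. (2) exactly, and an isolated cell returns to itself after time $2\pi$.

A *segment* is a set of consecutive cells. A *rotation of a segment* is an element of $SO(2n+2)$ that acts trivially outside it. All operations below drive only spins inside their segment and last a multiple of $2\pi$. Operations on disjoint segments can therefore run simultaneously, and idle cells are unaffected.

**Lemma 1.** *There is a constant $C_0$ such that every rotation of a segment of $m\ge3$ cells can be realized in time at most $C_0m$. A layer of rotations in disjoint planes $(k,k+1)$ can be realized in constant time.*

*Proof.* Let $L_k$ generate rotations in the plane $(k,k+1)$. On three cells the drift is $K=L_0+L_2+L_4$, and the controls are $L_1$ and $L_3$. One has

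$$\mathrm{ad}_{L_1}^2K=-L_0-L_2,\qquad\mathrm{ad}_{L_3}^2K=-L_2-L_4,\qquad\mathrm{ad}_{L_3}^2\mathrm{ad}_{L_1}^2K=L_2,$$

so drift and controls generate $\mathfrak{so}(6)$.

A theorem of Jurdjevic and Sussmann [8] concerns right-invariant systems with controls in $[-1,1]$ on a compact, connected, semisimple Lie group. If drift and controls generate the Lie algebra, there is one time $\tau_0$ at which every group element can be reached exactly. Any longer time works as well, by prepending free evolution, so take $\tau_0\in2\pi\mathbb N$.

Assign each rotation of a layer to a triple of consecutive cells that contains it. Triples whose first cells agree modulo 3 are disjoint, so the layer takes time $3\tau_0$. Givens elimination writes any element of $SO(2m)$ as at most $4m$ layers [9]. ∎

Every reachable target can thus be realized exactly in time $O(n)$. The rest of the construction obtains the optimal coefficient of $n$.

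### D. Travelling invariants

**Lemma 2.** *For every $L$ above a constant $L_0$ there are a number $1<\lambda\le1+O(L^{-2})$ and functions $a,b,\varphi$ such that*

$$u_{2j}=b(t/\lambda-j),\qquad u_{2j+1}=a(t/\lambda-j),\qquad\kappa_{2j+1}=\varphi(t/\lambda-j-\tfrac12),\qquad\kappa_{2j}=1\tag{4}$$

*solve Eq. (2) on the infinite chain. The functions $a(s),b(s)$ are positive for $|s|<L+\frac12$ and zero elsewhere. The pulse satisfies $0\le\varphi\le2$ and vanishes for $|s|\ge L$.*

The proof is given in Appendix A. The wave advances one cell in time $\lambda$ and has no tails, so several waves can follow each other without any overlap.

**Lemma 3.** *Consider a segment of $m\ge4r$ cells and $2r$ orthonormal vectors supported on its first $2r$ cells. In time $m+O(m^{1/3}r^{2/3})$ one can realize a rotation of the segment that maps these vectors, in order, to the basis vectors of its last $r$ cells.*

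*Proof.* Take $L=\max\{L_0,(m/r)^{1/3}\}$ and form a train of $2r$ normalized waves (4), spaced by $\lceil2L+1\rceil$ cells. Their supports are disjoint, and the pulse of one wave vanishes next to every cell occupied by another. All of them therefore solve Eq. (2) for the summed pulse, which is admissible.

The train fits into $m'=(2r+1)\lceil2L+1\rceil$ cells, and $m'=O(m^{1/3}r^{2/3})$. If $m\le m'$, Lemma 1 suffices. Otherwise proceed in three steps.

1. Rotate the first $m'$ cells so that the given vectors become the waves.
2. Run the train for time $\lambda(m-m')$, then wait until a multiple of $2\pi$.
3. Rotate the last $m'$ cells so that the vectors become the required basis vectors.

The total time is at most $\lambda m+2C_0m'+2\pi=m+O(m/L^2+rL)$. ∎

### E. Staircases

Lemma 3 controls only $2r$ vectors. The next statement controls the entire rotation at the same cost. A rotation $S$ of a segment is a *staircase of width $r$* if its $2\times2$ blocks satisfy $S_{ij}=0$ for cells $j>i+r$. It moves nothing to the left by more than $r$ cells, but it may move modes to the right by any distance.

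**Lemma 4.** *A staircase of width $1\le r\le m$ on $m\ge3$ cells can be realized exactly in time $m+O(m^{1/3}r^{2/3})$.*

The proof in Appendix B divides the segment into blocks whose lengths are a small fraction of their distance from the nearer end. Each block then has enough time for a slow rotation before the waves arrive, and for another one after they leave.

### F. Speed limit

Let $p_j=u_{2j-1}^2+u_{2j}^2$ be the weight of a unit vector $u$ on spin $j$. The weights of modes $0$ and $2n+1$ are added to $p_1$ and $p_n$, respectively. Set $d=n-1$.

**Lemma 5.** *Let $u$ obey Eq. (2) for a time $\tau$ with arbitrary controls, possibly interrupted by instantaneous orthogonal maps that preserve every $p_j$. Suppose that $p_1(0)=1$, and write $p=p_n(\tau)$.*

*(a) For all $\mu>0$, $\ p\le\exp[2\tau\sinh(\mu/2)-\mu d]$.*

*(b) There are constants $c,\eta_0>0$ such that $p\ge1-\eta_0$ implies $\tau\ge d+c\,d^{1/3}$ for all large $d$.*

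The proof is given in Appendix C. For $0<p<1$, the choice $\mu^3=\log(1/p)/d$ and the inequalities $1-x^2/6\le x/\sinh x\le1$ turn (a) into

$$\tau\ge d-2d^{1/3}\log^{2/3}(1/p).\tag{5}$$

Part (a) is a light cone with velocity $2g$. Part (b) shows that an almost complete transfer must lag behind this light cone.

### G. Overview of the algorithm

The protocols of the next two sections are obtained as follows.

- Factor the target into a small central rotation and staircases on the two halves of the chain.
- Factor each staircase into transport steps and rotations of blocks.
- Drive the transport steps with the pulses (4), and run the block rotations in parallel with them.

This requires linear algebra in dimension $2n+2$, one scalar shooting problem per wave width, and control problems on $SO(6)$. No optimization over the pulses of the full chain is needed.

## III. State preparation in the driven spin chain

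### A. General target states

**Theorem 1.** *Let $|\Psi\rangle$ be a reachable eigenstate of $\Pi$ with Schmidt rank at most $2^r$ across every bond, where $1\le r\le n$. Admissible pulses prepare it exactly in a time $T$ with*

$$gT\le\frac n4+O(n^{1/3}r^{2/3}).$$

*Proof.* For $r>n/10$, Lemma 1 suffices, so assume $r\le n/10$. The operator $X_1$ flips the parity and corresponds to a rotation of cell $0$. It can be appended in constant time, so assume also that $|\Psi\rangle$ has the initial parity.

The target matrix $\Gamma$ then agrees with $\Gamma(0)$ on the pair $(0,2n+1)$. On the modes $1,\dots,2n$ it describes a pure Gaussian state. The Schmidt rank of such a state across a bond is $2^\ell$, where $2\ell$ is the rank of the block of $\Gamma$ connecting the two sides [10]. All these blocks thus have rank at most $2r$.

The spins are now disentangled one by one, as in the sequential constructions of Refs. [11–13]. Suppose that the spins beyond $m$ are already in their initial state. The window of spins $m-r,\dots,m$ contains $2r+2$ modes. By the rank bound, it supports a unit vector $x$ for which $\Gamma x$ is also supported in the window.

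Since $x\perp\Gamma x$, some rotation $A_m$ of these modes maps $e_{2m-1}$ to $x$ and $\Gamma(0)e_{2m-1}$ to $\Gamma x$. The matrix $A_m^T\Gamma A_m$ agrees with $\Gamma(0)$ on spin $m$. The ranks at all bonds to the left of the window are unchanged, so the step can be repeated.

Let $j_0=\lceil n/2\rceil$. Apply this step for $m=n,\dots,j_0+r+1$, and its mirror image from the left end up to spin $j_0-r-1$. What remains differs from $\Gamma(0)$ only on the $2r+1$ central spins. Rotations preserve the Pfaffian, so the two central blocks have equal Pfaffians and are related by a rotation $A_0$. Hence

$$\Gamma=R\,\Gamma(0)R^T,\qquad R=S_LS_RA_0,\qquad S_R=A_n\cdots A_{j_0+r+1}.$$

A mode of spin $j$ is untouched by the $A_m$ with $m<j$, and the later factors act only on spins $\ge j-r$. Thus $S_R$ is a staircase of width $r+1$ on the cells $j_0,\dots,n$. Similarly, $S_L$ is a mirrored staircase on the cells $0,\dots,j_0-1$.

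Lemma 1 realizes $A_0$ in time $O(r)$. Lemma 4 then realizes both staircases simultaneously in time $n/2+O(n^{1/3}r^{2/3})$. ∎

### B. The GHZ state

**Theorem 2.** *There are constants $c,C,\varepsilon_0>0$ such that the following holds for all large $n$. Admissible pulses prepare the GHZ state exactly with $gT\le n/4+Cn^{1/3}$. Any pulses in Eq. (1) that prepare it with infidelity at most $\varepsilon_0$ have $gT\ge n/4+cn^{1/3}$.*

*Proof.* The GHZ state is reachable [2], has even parity and has Schmidt rank 2. The upper bound is thus Theorem 1 with $r=1$.

For the lower bound one may assume $T\le3d/4$. Let $\nu$ be the smaller singular value of the $2\times2$ block of $\Gamma(T)$ that connects the modes $\{0,1\}$ to the modes $\{2n,2n+1\}$. The idea is to turn this correlation into a transfer of duration $2T$.

Choose a unit vector $x\in\mathrm{span}(e_0,e_1)$ with $(R^Tx)_0=0$. By Eq. (3), $R^Tx=D\tilde RDx$, so Lemma 5(a) with $\mu=1$ gives $|(R^Tx)_{2n+1}|\le e^{-d/10}$.

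Let $\hat\Gamma$ be $\Gamma(0)$ with its block on the modes $\{0,2n+1\}$ replaced by the identity. This matrix is orthogonal and preserves every $p_j$. Moreover,

$$\big\|R\,(\hat\Gamma D)\,\tilde R\,(Dx)-\Gamma(T)x\big\|=\big\|(\hat\Gamma-\Gamma(0))R^Tx\big\|\le\sqrt2\,e^{-d/10}.$$

The first vector on the left is the endpoint of a trajectory covered by Lemma 5, with $\tau=2T$. Its final weight on spin $n$ therefore satisfies

$$\sqrt p\ge\nu-\sqrt2\,e^{-d/10}.\tag{6}$$

In the GHZ state, $\Pi=1$ and $X_1X_n=1$. This gives $|\Gamma_{0,2n+1}|=|\Gamma_{1,2n}|=1$, so both singular values equal 1. An infidelity $\varepsilon$ changes the expectation value of any observable of unit norm by at most $2\sqrt\varepsilon$, so $\nu\ge1-2\sqrt{\varepsilon_0}$. For small $\varepsilon_0$ and large $n$, Lemma 5(b) yields $2T\ge d+c\,d^{1/3}$. ∎

### C. The cluster state and the ground state of $H_D$

The unitary

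$$W=\exp\Big[-\frac{i\pi}4\sum_{j=0}^n(-1)^jX_jX_{j+1}\Big],$$

a variant of the one used in Ref. [2], satisfies

$$H_C=W\Big(\sum_jZ_j\Big)W^\dagger,\qquad H_D=W\Big(\sum_jZ_j+\sum_{j=1}^{n-1}X_jX_{j+1}\Big)W^\dagger.\tag{7}$$

It rotates each cell separately, so Lemma 1 realizes it in constant time. That cluster states have constant depth is well known [14]. Lemma 1 shows that this persists exactly under the restricted controls of Eq. (1), so the linear durations used in Refs. [2,3] are not required.

For $H_D$, Eq. (7) reduces the task to the ground state of the critical Ising chain.

**Theorem 3.** *Fix $\alpha\ge3$. Admissible pulses prepare the ground state of $H_D$ with infidelity at most $n^{-\alpha}$ and $gT\le n/4+O(n^{1/3}\log^{4/3}n)$. Any pulses that reach this infidelity have $gT\ge n/4-O(n^{1/3}\log^{2/3}n)$.*

*Proof.* Appendix D establishes two facts about the critical Ising ground state. First, it is within infidelity $n^{-\alpha}$ of a state to which Theorem 1 applies with $r=O(\log^2n)$. Appending $W$ gives the upper bound.

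Second, it has $\nu\ge2/(2n+1)$. The cell rotations $W$ do not change $\nu$. For $T\le3d/4$, the prepared state thus satisfies Eq. (6) with $\nu\ge2/(2n+1)-2n^{-3/2}$, which gives $p\ge1/(4n^2)$ for large $n$. Equation (5) with $\tau=2T$ gives the lower bound. ∎

## IV. Realization of propagators

### A. General target propagators

**Theorem 4.** *Let $R\in SO(2n+2)$ and $1\le r\le n$. Suppose that, at every cut between neighbouring cells, both off-diagonal blocks of $R$ have rank at most $2r$. Admissible pulses realize the corresponding propagator exactly, up to a phase, with*

$$gT\le\frac n2+O(n^{1/3}r^{2/3}).$$

*Proof.* Again one may assume $r\le n/10$. Suppose that $R$ acts trivially beyond cell $m$. By the rank bound, the window of cells $m-r,\dots,m$ supports two orthonormal vectors $x,x'$ whose images $Rx,Rx'$ are also supported in it.

Choose rotations $B_m^{-1}$ and $A_m$ of the window that map $(e_{2m},e_{2m+1})$ to $(x,x')$ and to $(Rx,Rx')$, respectively. Then $A_m^{-1}RB_m^{-1}$ acts trivially on cell $m$ as well, and the ranks at all cuts to the left of the window are unchanged.

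Repeating this for $m=n,\dots,j_0+r$, and in mirror image from the left, gives

$$R=(S_LS_R)\,R_0\,(S'_LS'_R)^{-1}.$$

Here $R_0$ acts on $2r$ central cells. The factors $S_R=A_n\cdots A_{j_0+r}$ and $S'_R=B_n^{-1}\cdots B_{j_0+r}^{-1}$ are staircases of width $r$ on the right half. The factors $S_L,S'_L$ are mirrored staircases on the left half.

If $S$ is a staircase, then so is $DSD$. By Eq. (3), playing the pulse for $DSD$ backwards realizes $S^{-1}$. Each bracket thus takes time $n/2+O(n^{1/3}r^{2/3})$, and $R_0$ takes time $O(r)$. ∎

### B. Results for the target propagators

The propagator $U_G$ consists of rotations of individual cells and a rotation by $\pi/4$ in the plane $(0,2n+1)$. Theorem 4 applies with $r=1$. Conversely, any exact realization transfers the weight $p=1/2$ from mode $0$ to spin $n$, so Eq. (5) applies. The minimal time therefore satisfies $gT=n/2\pm O(n^{1/3})$.

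The readout map $\Pi\to Z_1$ is achieved by the rotation that exchanges $e_0\leftrightarrow e_1$ and $e_2\leftrightarrow e_{2n+1}$, which again has $r=1$. Any solution must map the plane $(0,2n+1)$ to the plane $(1,2)$, and thus transfers mode $2n+1$ completely to spin 1. The mirror image of Lemma 5(b) gives the minimal time $gT=n/2+\Theta(n^{1/3})$.

By Eq. (7), $U_C$ consists of three layers and is realized exactly in constant time. For $U_D$, Lemma 1 gives an exact realization in time $O(n)$. This does not improve on the duration of the approximate constant-time solution found numerically in Ref. [2].

## V. Discussion and Outlook

The closest analytic work is that of Yuan, Glaser and Khaneja [5], who studied transfer under Eq. (2). Their shaped pulses move a vector supported on a few modes by one spin in time $1.27/(2g)$, compared with $1.57/(2g)$ for a gate sequence. Lemmas 2 and 5 show that the optimal asymptotic time per spin is $1/(2g)$.

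Broad wave packets are a known means of approximate transfer near the group velocity, and the width $n^{1/3}$ appears in that setting [15,16]. Numerical optimal control approaches comparable speeds for single excitations [17,18], and a limiting velocity is known for Majorana domain walls in a continuum model [19]. Time-optimal transfer has also been computed for tunable couplings with a bounded sum of squares [20]. Whether locality bounds can be attained by local fields was raised, for Heisenberg chains, in Ref. [21].

For Eq. (1), the present results settle this question for complete many-body targets. The additional ingredients are the exactness of the waves, the scheduling in Lemma 4, and the second-order lower bound. Sequential circuits for Gaussian states can be optimal in gate count [13], but their duration is set by the time per gate, which Lemma 4 undercuts.

The results have three limitations.

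- They are asymptotic. The constant $\tau_0$ comes from an existence theorem, and no advantage at $n=50$ is claimed.
- The lower bounds concern the controls in Eq. (1). They do not cover additional fields that break the fermionic structure.
- The correction $n^{1/3}r^{2/3}$ is shown to be optimal only for bounded $r$.

Determining the dependence on $r$, and making the travelling invariants robust in the sense of Ref. [3], are natural next steps.

## Appendix A: Existence of travelling invariants

This appendix proves Lemma 2. The strategy is to prescribe the current of weight through each spin, and to adjust $\lambda$ so that every cell is emptied exactly.

### 1. Current profile

Let $q=\pi/(2L)$ be small. Set $J(s)=\cos^8(qs)$ for $|s|\le L$ and $J=0$ otherwise. Define

$$J_\pm(s)=J(s\pm\tfrac12),\qquad P(s)=\int_{s-1/2}^sJ,\qquad Q(s)=\int_s^{s+1/2}J,\qquad\rho=P+Q.$$

Then $\rho'=J_+-J_-$ and $P'=J-J_-$. Three estimates are needed for $s\le0$.

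**(i)** *For $s\le-\frac L2-\frac12$, one has $J^2\le4PQ$.*

The function $J^{1/4}$ is convex on $(-\infty,-L/2]$. Where $J>0$, its tangent at $s$ gives $J(s\pm x/2)\ge J(s)(1\pm\beta x)_+^4$ for $0\le x\le1$, with some $\beta\ge0$. Here $(\cdot)_+$ denotes the positive part. Therefore

$$\frac{4PQ}{J^2}\ge\int_0^1(1+\beta x)^4dx\int_0^1(1-\beta x)_+^4dx .$$

For $\beta\le1$ the right side equals $1+(10\beta^4-5\beta^6+\beta^8)/25\ge1$. For $\beta\ge1$ it equals $(5+10\beta+10\beta^2+5\beta^3+\beta^4)/(25\beta)>1$.

**(ii)** *For $-\frac L2-1\le s\le0$, the ratios $J_\pm/J$, $2P/J$ and $2Q/J$ are $1+O(q)$, and $4PQ/J^2=1+O(q^2)$.*

This follows by Taylor expansion, since $J$ is bounded away from zero there.

**(iii)** *One has $J_+\ge J_-$ and $\frac12(J_++J_-)\ge(1-q^2)\rho$.*

The first inequality holds because $J$ is even and unimodal. The second follows from $J''\ge-8q^2J$ and

$$\tfrac12(J_++J_-)-\rho=\tfrac12\int_{-1/2}^{1/2}(\tfrac14-x^2)J''(s+x)\,dx .$$

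By (i) and (ii), there is $\lambda_0>1$ with $\lambda_0=1+O(q^2)$ such that

$$J<2\lambda_0\sqrt{PQ}\qquad(-L<s\le0).\tag{A1}$$

### 2. Choice of the velocity

Let $s_0=-L-\frac12$. On $[s_0,0]$ consider

$$y'=2\lambda\sqrt{(y)_+(\rho-y)_+}-J_-,\qquad y(s_0)=0.\tag{A2}$$

On $[s_0,s_0+1]$, where $J_-=0$, select the solution $y=a^2$ with $a'=\lambda\sqrt{(\rho-a^2)_+}$ and $a(s_0)=0$. This $a$ is unique because the right side is non-increasing in $a\ge0$.

Wherever $y\ge\rho$ and $s>s_0$, one has $(\rho-y)'=J_+>0$. Hence $y<\rho$ on $(s_0,0]$, and so $y>0$ on $(s_0,s_0+1]$. Also $a\le\lambda(s-s_0)\sqrt\rho$, so $y/\rho\to0$ as $s\to s_0$.

Beyond $s_0+1$, Eq. (A2) is locally Lipschitz while $y>0$. If $y$ reaches zero, it becomes negative and obeys $y'=-J_-<0$ from then on. The solution is thus unique, and consequently depends continuously on $\lambda$.

At $s=-L$ one has $y>P=0$. At any point where $y=P$,

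$$(y-P)'=2\lambda\sqrt{PQ}-J.\tag{A3}$$

Thus $y>P$ persists as long as the right side is positive. For $\lambda=\lambda_0$, Eq. (A1) gives $y(0)>P(0)=\rho(0)/2$.

For $\lambda=1$, use $2\sqrt{(y)_+(\rho-y)_+}\le\rho$, which is strict near $s_0$. Since $J$ and $\rho$ are even and have equal integrals,

$$y(0)<\int_{s_0}^0(\rho-J_-)=P(0)=\rho(0)/2 .$$

Some $\lambda\in(1,\lambda_0)$ therefore gives $y(0)=\rho(0)/2$. Fix this value. The solution is then positive on $(s_0,0]$.

### 3. The wave and its pulse

Set $a=\sqrt y$ and $b=\sqrt{\rho-y}$ on $[s_0,0]$, and $a=b=0$ below $s_0$. Extend them to $s>0$ by $a(s)=b(-s)$ and $b(s)=a(-s)$. They are continuous at $0$ by the choice of $\lambda$, and they satisfy

$$(a^2)'=2\lambda ab-J_-,\qquad(b^2)'=J_+-2\lambda ab .$$

Define the even function

$$\varphi(s)=\frac{J(s)}{2\lambda\,a(s+\frac12)\,b(s-\frac12)}\qquad(|s|<L),$$

and set $\varphi=0$ elsewhere. Dividing the two equations by $2a$ and $2b$ gives

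$$a'(s)=\lambda\big[b(s)-\varphi(s-\tfrac12)\,b(s-1)\big],\qquad b'(s)=\lambda\big[\varphi(s+\tfrac12)\,a(s+1)-a(s)\big].$$

These equations also hold trivially for $|s|>L+\frac12$. They are Eq. (2) for the ansatz (4). It remains to bound $\varphi$, which also shows that $a$ and $b$ are Lipschitz across the edges of their support.

### 4. Amplitude bound

Let $\theta\in\{2/5,3/5\}$. At any point where $y=\theta\rho$,

$$(y-\theta\rho)'=\tfrac{2\sqrt6}5\lambda\rho-\theta J_+-(1-\theta)J_-,\qquad\tfrac{2\sqrt6}5<0.98 .$$

For $\theta=3/5$ and small $q$, this is negative on $(s_0,0]$ by (iii). Since $y/\rho$ starts at zero, it stays below $3/5$.

For $\theta=2/5$, it is negative in the range of (ii), so $y/\rho$ can cross $2/5$ only downwards there. Since $y(0)/\rho(0)=1/2$, one has $y>2\rho/5\ge3P/4$ throughout that range. In the range of (i), Eq. (A3) and $\lambda>1$ give $y\ge P$. Altogether,

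$$a^2\ge\tfrac34P,\qquad b^2\ge\tfrac25\rho\ge\tfrac25Q\qquad(s\le0).$$

For $-L<s\le-\frac12$, use $P(s+\frac12)=Q(s)$, $Q(s-\frac12)=P(s)$ and Eq. (A1) to obtain

$$a(s+\tfrac12)^2\,b(s-\tfrac12)^2\ge\tfrac3{10}PQ\ge\frac{3J^2}{40\lambda_0^2}.$$

Hence $\varphi\le\sqrt{10/3}\,\lambda_0<2$ for small $q$. For $|s|\le\frac12$, both $a(s+\frac12)^2=b(-s-\frac12)^2$ and $b(s-\frac12)^2$ are at least $\frac25-O(q^2)$, so $\varphi\le\frac54+O(q^2)$. Evenness covers the remaining values of $s$. ∎

## Appendix B: Scheduling of a staircase

This appendix proves Lemma 4. Label the cells $1,\dots,m$, set $M=m-r$, and fix an integer $N\ge C_0$. If $M<8Nr$, Lemma 1 suffices, so assume otherwise.

### 1. Partition

Let $p_0$ be the largest integer with $M/2^{p_0}\ge4Nr$. Cut $[0,M]$ at $\lfloor M/2^p\rfloor$ and $\lfloor M-M/2^p\rfloor$ for $p=1,\dots,p_0$. Each piece has length at least $4Nr$. Its length is at most its distance from the nearer end plus $8Nr+2$.

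Split each piece into $N$ nearly equal parts. This gives integers $0=x_0<\dots<x_h=M$ whose differences $\ell_i=x_i-x_{i-1}$ satisfy

$$\ell_i\ge3r,\qquad C_0\ell_i\le t_0+\min\{x_{i-1},M-x_i\},\qquad\sum_i\ell_i^{1/3}=O(m^{1/3}).\tag{B1}$$

Here $t_0=O(r)$ is a multiple of $2\pi$ exceeding $9Nr+2$. The last estimate is a geometric sum.

### 2. Factorization

The rows of $S$ belonging to cells $\le x_1$ are supported on cells $\le x_1+r$. Complete them to a rotation $S_1$ of these cells. Then $SS_1^{-1}$ is the identity on cells $\le x_1$. On the remaining cells it is again a staircase, because the columns beyond $x_1+r$ are unchanged. Iteration gives $S=S_h\cdots S_1$, where $S_i$ acts on the block $(x_{i-1},x_i+r]$.

Let $e_\alpha$ run through the $2r$ basis vectors of the last $r$ cells of block $i$. The components of the vectors $S_i^{-1}e_\alpha$ on the cells $(x_{i-1}+r,x_i+r]$ span at most $2r$ dimensions. Choose a rotation $G_i$ of these cells that moves this span into the first $r$ of them.

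The vectors $G_iS_i^{-1}e_\alpha$ then lie in the first $2r$ cells of the block. Lemma 3 provides a rotation $V_i$ of the block that maps them to the $e_\alpha$. The remainder $F_i=S_iG_i^{-1}V_i^{-1}$ fixes every $e_\alpha$, so it is a rotation of $(x_{i-1},x_i]$. Thus $S_i=F_iV_iG_i$.

### 3. Timing

The support of $G_i$ is disjoint from all earlier blocks, and that of $F_i$ is disjoint from all later blocks. This allows the following schedule.

- Start all $G_i$ at time $0$.
- Starting at time $t_0$, run $V_1,\dots,V_h$ consecutively, in slots of length between $\ell_i$ and $\ell_i+O(\ell_i^{1/3}r^{2/3})$.
- Start $F_i$ as soon as $V_i$ ends.

The step $V_i$ starts no earlier than $t_0+x_{i-1}$, when $G_i$ is complete by Lemma 1 and Eq. (B1). After $V_i$, the remaining slots last at least $M-x_i$. Hence $F_i$ ends at most $t_0$ after $V_h$. The total time is

$$2t_0+\sum_i\big[\ell_i+O(\ell_i^{1/3}r^{2/3})\big]\le m+O(m^{1/3}r^{2/3}).\qquad∎$$

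## Appendix C: Proof of the speed limit

### 1. Light cone

Part (a) of Lemma 5 uses exponential weights, as in Combes–Thomas estimates [22]. Part (b) needs a complex exponent. Let $\sigma=2\sinh(\mu/2)$ and $z=\mu+ik$, and define

$$F_k(t)=e^{-\sigma t}\sum_{j=1}^ne^{z(j-1)}p_j(t).$$

This quantity is unaffected by the instantaneous maps. The controls only mix modes assigned to the same spin, so weight moves only through the currents $2u_{2j}u_{2j+1}$ with $1\le j\le n-1$. With

$$x_j=u_{2j}\,e^{[\mu(j-1)-\sigma t]/2},\qquad y_j=u_{2j+1}\,e^{[\mu j-\sigma t]/2},$$

Eq. (2) gives

$$\dot F_k+\sigma F_k=2\sinh(z/2)\,\Sigma_k,\qquad\Sigma_k=\sum_{j=1}^{n-1}e^{ik(j-1/2)}\,2x_jy_j.\tag{C1}$$

Let $\xi\ge0$ be the contribution of the modes $0,1,2n,2n+1$ to $F_0$. For $k=0$, Eq. (C1) reads

$$\dot F_0=-\sigma\Delta,\qquad\Delta=\xi+\sum_j(x_j-y_j)^2\ge0.\tag{C2}$$

Hence $p\,e^{\mu d-\sigma\tau}\le F_0(\tau)\le F_0(0)=1$, which is part (a).

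### 2. Lag behind the light cone

Up to a term of modulus at most $\xi$,

$$F_k=\sum_{j=1}^{n-1}e^{ik(j-1/2)}\Big[\cos\tfrac k2\,(x_j^2+y_j^2)+i\sin\tfrac k2\,(y_j^2-x_j^2)\Big].$$

The Cauchy–Schwarz inequality and $F_0\le1$ give $|F_k-\cos(k/2)\Sigma_k|\le\Delta+k\sqrt\Delta$. Furthermore,

$$\frac{2\sinh(z/2)}{\cos(k/2)}=\sigma+i\omega,\qquad\omega=2\cosh\tfrac\mu2\,\tan\tfrac k2 .$$

For small $k$ and $\mu\le k$, Eq. (C1) therefore implies

$$|\dot F_k-i\omega F_k|\le2k\big(\Delta+k\sqrt\Delta\big).\tag{C3}$$

Now choose $k=d^{-1/3}$ and $\mu=\eta k$ with a small constant $\eta$. Suppose that $p\ge1-\eta^3$ and $\tau\le d+\eta^2d^{1/3}$. The implied constants below do not depend on $\eta$ or $d$.

The assumption on $\tau$ bounds $\sigma\tau-\mu d$ from above, and part (a) bounds it from below. Since $\sigma=\mu+O(\mu^3)$, this gives

$$|\sigma\tau-\mu d|=O(\eta^3),\qquad k|\tau-d|=O(\eta^2).$$

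Spin $n$ thus contributes $1-O(\eta^3)$ to $F_0(\tau)\le1$, so that

$$F_k(\tau)=e^{ikd}+O(\eta^3).$$

By Eq. (C2), $\int_0^\tau\Delta\,dt=(1-F_0(\tau))/\sigma=O(\eta^2/k)$. With $\tau=O(k^{-3})$, the Cauchy–Schwarz inequality gives $\int_0^\tau\sqrt\Delta\,dt=O(\eta/k^2)$. Integrating Eq. (C3) from $F_k(0)=1$ yields

$$F_k(\tau)=e^{i\omega\tau}+O(\eta).$$

However, $\omega=k+k^3/12+O(\eta^2k^3+k^5)$, and so

$$\omega\tau-kd=\tfrac1{12}+O(\eta^2+k^2).$$

The two expressions for $F_k(\tau)$ contradict each other for sufficiently small $\eta$ and large $d$. This proves part (b) with $\eta_0=\eta^3$ and $c=\eta^2$. ∎

## Appendix D: The critical Ising ground state

The Ising Hamiltonian in Eq. (7) is $-i\sum_{k=1}^{2n-1}\gamma_k\gamma_{k+1}$. Let $A$ be the adjacency matrix of the path with $2n$ vertices. Its eigenvalues are $2\cos(l\vartheta)$ with $\vartheta=\pi/(2n+1)$ and $1\le l\le2n$, and all have modulus at least $2/(2n+1)$.

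The ground state $|\Phi\rangle$ is thus unique and Gaussian, and has definite parity. On the modes $1,\dots,2n$, its covariance matrix equals $\mathrm{sign}(A)$ up to multiplication by diagonal unitaries [6].

### 1. End-to-end correlations

The eigenvectors of $A$ are $\sqrt{2/(2n+1)}\,\sin(kl\vartheta)$. They give

$$|\Gamma_{1,2n}|=\frac4{2n+1}\Big|\sum_{l=1}^n(-1)^l\sin^2(l\vartheta)\Big|=\frac{1+\sec\vartheta}{2n+1}.$$

Definite parity gives $|\Gamma_{0,2n+1}|=1$, so the other two entries of the end-to-end block vanish. Hence $\nu\ge2/(2n+1)$.

### 2. Approximation with small Schmidt rank

By Zolotarev's theorem [23], $\mathrm{sign}(x)$ can be approximated to within $\eta$ on $\delta\le|x|\le1$ by a sum of $r=O(\log\frac1\delta\log\frac1\eta)$ simple fractions with non-real poles. Apply this to $A/2$ with $\delta=1/(2n+1)$.

Each off-diagonal block of a resolvent of a tridiagonal matrix has rank at most one. At every bond, all but $r$ singular values of the off-diagonal block of $\Gamma$ are therefore at most $\eta$.

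The truncation follows the usual argument for matrix product states [24]. The normal form of Ref. [10] provides $j$ independent commuting bilinears on the spins $1,\dots,j$, with eigenvalues $\pm1$ and expectation values $\nu_i\ge0$. The singular values of the off-diagonal block are $\sqrt{1-\nu_i^2}$, each occurring twice. Thus $1-\nu_i\le\eta^2$ for all but at most $r$ of these bilinears.

Let $E_j$ project the bilinears with $1-\nu_i\le\eta^2$ onto their eigenvalue $+1$. It has rank at most $2^r$ on the spins $1,\dots,j$, and $\|(1-E_j)\Phi\|^2\le n\eta^2$. The vector $\Phi'=E_1\cdots E_{n-1}\Phi$ therefore satisfies $\|\Phi-\Phi'\|\le n^{3/2}\eta$.

Its Schmidt rank at bond $j$ is at most $2^r$, because the projectors applied after $E_j$ act only to the left of that bond. Projections of bilinears preserve parity and map Gaussian states to Gaussian states [25].

The normalized state is also reachable. On the modes $1,\dots,2n$, its covariance matrix is obtained from $\Gamma(0)$ by an orthogonal transformation, which a choice of sign on mode $0$ extends to an element of $SO(2n+2)$. Taking $\eta=n^{-(\alpha+3)/2}$ gives infidelity at most $n^{-\alpha}$ with $r=O(\log^2n)$. ∎
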